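\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}(1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\av}[1]{\langle #1\rangle_h}

\title{Non Conservative Products Beyond Bounded Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The equations of isentropic flow in a pipe or channel contain products of the unknown with the derivatives of the cross section and of the elevation. We prove the global existence of entropy solutions when the geometry is merely H\"older continuous, with explicit exponents, so that these derivatives need not be measures. The result holds for $5/3\le\gamma\le3$ and for all data of finite mass and energy, with sonic states and vacuum allowed. In particular, the Saint-Venant system is globally solvable on every bounded bed of class $\mathbf{C}^{0,\beta}$ with $\beta>29/36$.

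For flows confined to a compact set of states away from vacuum, we determine the exact regularity that allows one to pass to the limit in the geometry. This is possible for all H\"older exponents above $2/3$. It fails at $2/3$, where trains of weak standing shocks leave a friction force in the limit.
\end{abstract}

\section{Introduction}

An isentropic fluid with density $\rho$, momentum $q$ and pressure $p$ proportional to $\rho^\gamma$, moving along a duct with cross section $a(x)$ and gravitational potential $b(x)$, obeys
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\partial_t(a\rho)+\partial_x(aq)=0\\[2pt]
\partial_t(aq)+\partial_x\left(a\,(q^2/\rho+p)\right)=p\,a'-a\,\rho\,b'
\end{array}\right.\qquad t\ge0,\ x\in\R .
\end{equation}
For $\gamma=2$ this is the Saint-Venant system. The source consists of non conservative products: the unknown, which develops shocks, multiplies the derivative of the geometry $\zeta=(a,b)$.

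If $\zeta$ is irregular, one solves~\eqref{eq:sys} on simpler geometries $\zeta^n\to\zeta$ and tries to identify the limit. Following~\cite{AGG,Liu}, Colombo, Guerra and Holle~\cite{CGH1,CGH2} carried out this program for general hyperbolic systems. They assume that $\zeta\in\mathbf{BV}$, that the variations of $\zeta$ and of the data are small, and that no characteristic speed vanishes. For~\eqref{eq:sys} with a regular geometry, compensated compactness dispenses with the last two assumptions, see~\cite{CHY,CS,DCL,LW}. To our knowledge, however, every existence result for this Cauchy problem requires $\zeta'$ to be locally a measure. The total variation of $\zeta$ is part of the Glimm functional, and Murat's lemma needs a bound on the mass of the source. The general definition of non conservative products in~\cite{DLM} is also set in $\mathbf{BV}$. Yet natural beds are commonly modeled by profiles with infinite variation on every interval~\cite{GJ}.

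We ask how rough the geometry can be, and give two answers.

First, for $5/3\le\gamma\le3$, Theorem~\ref{thm:ex} provides a global entropy solution for \emph{every} datum of finite mass and energy, as soon as $a$ and $b$ are H\"older continuous with exponents above explicit values smaller than $1$. The geometry may be nowhere differentiable. The non conservative products are Young integrals, and no path or coupling condition has to be chosen.

Second, for flows that stay in a compact set away from vacuum, the limit $\zeta^n\to\zeta$ yields a solution if the H\"older exponents exceed $2/3$ (Theorem~\ref{thm:st}), and in general it does not if one of them equals $2/3$ (Theorem~\ref{thm:cx}). This threshold has a simple origin. Finite energy dissipation gives the flow $1/3$ of a derivative, which is enough to integrate it against $\dd\zeta$ above $2/3$. Conversely, a sonic flow over $n$ bumps of height $\delta$ can form $n$ shocks of strength $\delta^{1/2}$. They dissipate energy at a rate of order $n\,\delta^{3/2}$, which does not vanish when $\delta=n^{-2/3}$.

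The proofs replace compensated compactness by a regularity estimate in which the source enters sublinearly. We use the interaction identity that Golse and Perthame~\cite{GP} applied to scalar laws, and Golse~\cite{Golse} to gas dynamics. The duality between the exponents $1/3$ and $2/3$ appears in the work of Goldman, Josien and Otto~\cite{GJO} on the forced Burgers equation. For $\gamma=3$ and no source, fractional regularity is known from~\cite{AMT,Golding,LPT}. Our key tool is a kernel for which the interaction identity controls the distance between \emph{any} two states, vacuum included. Its positivity comes down to the monotonicity of a Legendre function, see Lemma~\ref{lem:coer}.

We do not claim that the exponents in Theorem~\ref{thm:ex} are optimal. Existence for arbitrary data down to the exponent $2/3$, existence for $\gamma<5/3$, and uniqueness are left open.

Section~\ref{sec:main} states the results, Section~\ref{sec:app} specializes them and shows that $2/3$ is sharp, and Section~\ref{sec:tech} contains the proofs.

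\section{Assumptions and Main Results}\label{sec:main}

We write $[g]_\alpha$ for the supremum of $|g(x)-g(\tilde x)|/|x-\tilde x|^\alpha$ over $0<|x-\tilde x|\le1$. The pressure and the geometry satisfy:
\begin{itemize}
\item[\bf(p)] $p(\rho)=\theta^2\rho^\gamma/\gamma$, where $\gamma>1$ and $\theta=(\gamma-1)/2$.
\item[\bf(g)] For some $\alpha,\beta\in\left]0,1\right[$ and $M\ge1$: $\ M^{-1}\le a\le M$, $\ |b|\le M$, $\ [a]_\alpha\le M$, $\ [b]_\beta\le M$.
\end{itemize}
The constant in {\bf(p)} only fixes the unit of density. An \emph{approximating sequence} for $\zeta$ consists of Lipschitz geometries $\zeta^n$ that converge uniformly to $\zeta$ and satisfy {\bf(g)} with the same $\alpha,\beta$ and with $M$ independent of $n$. Mollifications and polygonal interpolations are examples.

For a state $U=(\rho,q)$ we set
\[
v=q/\rho,\qquad c=\rho^\theta,\qquad m=1+|v|+c,\qquad \lambda=\frac{3-\gamma}{2(\gamma-1)},
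\]
with $q=v=0$ at vacuum. Note that $\theta(2\lambda+1)=1$ and that the sound speed is $\theta c$. A datum has finite mass and energy when $\int\rho m^2\dd x<\infty$. We call $U$ \emph{bounded} if $m$ is bounded on each strip $[0,T]\times\R$.

To define the products, for $f=f(t,x)$ and $\tau\in\left]0,1\right[$ introduce the Besov norm
\[
\|f\|_\tau=\|f\|_{\mathbf{L}^1}+\sup_{0<h\le1}h^{-1-\tau}\iiint_{|x-\tilde x|<h}|f(t,x)-f(t,\tilde x)|\dd x\dd\tilde x\dd t .
\]
If $\|f\|_\tau$ and $[g]_\alpha$ are finite and $\tau+\alpha>1$, the Young integral~\cite{Young} is
\begin{equation}\label{eq:young}
\iint f\dd g\dd t=\lim_{n\to\infty}\iint f\,(g^n)'\dd x\dd t ,
\end{equation}
where $g^n$ are Lipschitz functions converging uniformly to $g$ with $[g^n]_\alpha$ bounded. By Lemma~\ref{lem:young}, the limit exists and is the same for all such sequences.

Let $(\eta,F)$ be an entropy--entropy flux pair for the system with constant geometry. Convexity refers to the variables $(\rho,q)$, while $\partial_\rho$ and $\partial_v$ refer to the variables $(\rho,v)$. With $G=F-q\,\partial_\rho\eta$, the entropy inequality for~\eqref{eq:sys} is
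\begin{equation}\label{eq:ent}
\partial_t(a\eta)+\partial_x(aF)\le G\,a'-a\,\partial_v\eta\;b' .
\end{equation}
We always understand it together with the datum $U_o$: for all $0\le\varphi\in\mathbf{C}_c^\infty(\left[0,\infty\right[\times\R)$,
\begin{multline}\label{eq:weak}
\iint a\,(\eta\,\partial_t\varphi+F\,\partial_x\varphi)\dd x\dd t+\int a\,\eta(U_o)\,\varphi(0,x)\dd x\\
+\iint\varphi\,G\dd a\dd t-\iint\varphi\,a\,\partial_v\eta\dd b\dd t\ge0 .
\end{multline}

Recall the weak entropies from~\cite{LPT}. Let $\chi_1(z)=C_\lambda(1-z^2)_+^\lambda$ have integral one, and set $\chi_U(\xi)=(\rho/c)\,\chi_1((\xi-v)/c)$, with $\chi_U=0$ at vacuum. For a smooth $\psi=\psi(\xi)$,
\[
\eta_\psi=\int\psi\,\chi_U\dd\xi,\qquad F_\psi=\int(\theta\xi+(1-\theta)v)\,\psi\,\chi_U\dd\xi
\]
form an entropy pair, convex if $\psi$ is convex. Differentiating in the variable $z=(\xi-v)/c$ gives
\begin{equation}\label{eq:G}
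\partial_v\eta_\psi=\eta_{\psi'},\quad
\rho\,\partial_\rho\eta_\psi=\int(\psi+\theta(\xi-v)\psi')\chi_U\dd\xi,\quad
G_\psi=\theta\int(\xi-v)(\psi-v\psi')\chi_U\dd\xi .
\end{equation}
The choices $\psi=\pm1,\pm\xi$ in~\eqref{eq:ent} give~\eqref{eq:sys}. The choice $\psi=\xi^2/2$ gives the energy $\eta_*=\rho v^2/2+p/(\gamma-1)$, with flux $F_*$, and $G_*=0$.

\begin{definition}\label{def:sol}
A map $U$ with $\rho m^2\in\Lloc(\left[0,\infty\right[\times\R)$ is an \emph{entropy solution} to~\eqref{eq:sys} with datum $U_o$ if, for every convex $\psi$ with $\psi''\in\mathbf{C}_c^\infty(\R)$ and every $\varphi$ as above,
\begin{enumerate}
\item $\|\varphi\,G_\psi\|_{\tau}$ and $\|\varphi\,a\,\eta_{\psi'}\|_{\tau'}$ are finite for some $\tau>1-\alpha$ and $\tau'>1-\beta$;
\item inequality~\eqref{eq:weak} holds for the pair $(\eta_\psi,F_\psi)$.
\end{enumerate}
If $\zeta$ is Lipschitz, the products are classical and the first requirement is dropped.
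\end{definition}

\begin{theorem}\label{thm:ex}
Let {\bf(p)} and {\bf(g)} hold with
\begin{equation}\label{eq:exp}
\frac53\le\gamma\le3,\qquad \alpha>1-\frac{s}{2\gamma},\qquad\beta>1-s,\qquad\mbox{where}\quad s=\frac{\lambda+3}{(\lambda+4)(2\lambda+3)} .
\end{equation}
Then, for every $U_o$ with finite mass and energy, \eqref{eq:sys} has an entropy solution defined for all $t\ge0$. For a.e.~$t$, its mass $\int a\rho\dd x$ equals the initial one and its energy $\int a(\eta_*+b\rho)\dd x$ does not exceed the initial one.
\end{theorem}

The next statement concerns the limit in the geometry. In it, $\delta_\gamma>0$ depends only on $\gamma$.

\begin{theorem}\label{thm:st}
Let {\bf(p)} and {\bf(g)} hold and let $\zeta^n$ be an approximating sequence for $\zeta$. Let $U^n$ be bounded entropy solutions on $\zeta^n$, with data $U_o^n\to U_o$ in $\Lloc$. Assume one of the following.
\begin{itemize}
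\item[\bf(A)] Condition~\eqref{eq:exp} holds and the masses and energies of the $U_o^n$ are uniformly bounded.
\item[\bf(B)] $\alpha,\beta>2/3$. All $U^n$ take values in a compact convex set $\Omega\subset\{\rho>0\}$ and satisfy~\eqref{eq:ent} for every smooth entropy convex on $\Omega$. Moreover, either $5/3\le\gamma\le3$, or $\gamma>1$ is arbitrary and $\max_\Omega v-\min_\Omega v\le\delta_\gamma\min_\Omega c$.
\end{itemize}
Then a subsequence of $U^n$ converges in $\Lloc$ to an entropy solution $U$ on $\zeta$ with datum $U_o$. In case {\bf(B)}, $\|\varphi U\|_{1/3}<\infty$ for all test functions $\varphi$, and $U$ satisfies~\eqref{eq:ent} for every smooth entropy convex on $\Omega$.
\end{theorem}

In case {\bf(A)} no uniform pointwise bound is required. In case {\bf(B)} the confinement to $\Omega$ is an assumption, but $\Omega$ may contain sonic states.

\section{Applications}\label{sec:app}

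\subsection{Shallow Water on a Fractal Bed}

Water of depth $H$ and velocity $v$ over a bed of height $z$ is described by
\begin{equation}\label{eq:sv}
\partial_tH+\partial_x(Hv)=0,\qquad\partial_t(Hv)+\partial_x\left(Hv^2+\tfrac12\mathrm{g}H^2\right)=-\mathrm{g}\,H\,z' .
\end{equation}
This is~\eqref{eq:sys} with $\gamma=2$, $\rho=4\mathrm{g}H$, $a\equiv1$ and $b=\mathrm{g}z$. Here $\lambda=1/2$ and $s=7/36$, so that Theorem~\ref{thm:ex} reads as follows.

\begin{corollary}
Let $z$ be bounded, with $[z]_\beta<\infty$ for some $\beta>29/36$. Then~\eqref{eq:sv} has a global entropy solution for every datum with finite mass and energy.
\end{corollary}

Dry regions and transcritical flows are included. Admissible beds are the Weierstrass profiles $\sum_j2^{-\beta j}\cos(2^jx)$ with $29/36<\beta<1$. So is almost every fractional Brownian path with Hurst index above $29/36$, taken on a bounded interval and extended by constants.

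\subsection{Isentropic Gas in a Rough Pipe}

Let $b\equiv0$. For $\lambda\in[0,1]$ the inequality $s/(2\gamma)\ge1/24$ is equivalent to $27\lambda\ge4\lambda^2+4\lambda^3$, which is true. Hence Theorem~\ref{thm:ex} covers all sections satisfying {\bf(g)} with $\alpha>23/24$, for all $\gamma\in[5/3,3]$, and in particular for a monatomic gas.

Case {\bf(B)} of Theorem~\ref{thm:st} applies to every polytropic gas. Consider a smooth pipe perturbed by a corrugation $n^{-\alpha}k(nx)$, with $k$ periodic and Lipschitz. If $\alpha>2/3$, then flows satisfying {\bf(B)} converge, up to a subsequence, to a flow in the smooth pipe. No friction appears, although the total variation of the section grows like $n^{1-\alpha}$ per unit length.

\subsection{Friction at the Critical Exponent}

Theorem~\ref{thm:st}~{\bf(B)} is false if $\alpha\le2/3$ or if $\beta\le2/3$, even when the limit geometry is Lipschitz.

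\begin{theorem}\label{thm:cx}
Let $\gamma>1$ and let $\Omega\subset\{\rho>0\}$ be any compact convex neighborhood of the sonic state $\bar U=(1,\theta)$. There exist a Lipschitz geometry $\zeta$, an approximating sequence $\zeta^n$ with $\alpha=\beta=2/3$, and stationary solutions $U^n$ on $\zeta^n$ with the following properties. Each $U^n$ takes values in $\Omega$ and satisfies~\eqref{eq:ent} for all smooth entropies convex on $\Omega$. The $U^n$ converge uniformly to a Lipschitz map $U$, and
\[
\partial_x\left(a\,(q^2/\rho+p)\right)=p\,a'-a\,\rho\,b'-\mathcal F\qquad\mbox{with }\mathcal F>0\mbox{ on an interval.}
\]
One may choose either $a^n\equiv1$ or $b^n\equiv0$.
\end{theorem}

The construction, given in \S~\ref{sub:cx}, joins smooth transonic profiles by shocks, as in Dressler's roll waves~\cite{Dressler}. Here the geometry sustains the pattern, and no friction is present before the limit.

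\section{Technical Details}\label{sec:tech}

Fix $T>0$; time integrals are over $\left]0,T\right[$. The symbol $\O$ stands for a quantity bounded in terms of $\gamma,\alpha,\beta,M,T$ and either the initial mass and energy or the set $\Omega$. It never depends on the Lipschitz constant of $\zeta$. We fix an even smooth probability density $\omega$ supported in $[-1,1]$, and set $\omega_r=r^{-1}\omega(\cdot/r)$ and $\hat\omega(k)=\int\omega(z)\cos(kz)\dd z$.

\subsection{Preliminary Results}

\begin{lemma}\label{lem:young}
If $\tau+\alpha>1$, then~\eqref{eq:young} is well defined and $|\iint f\dd g\dd t|\le C_{\tau,\alpha}\|f\|_\tau[g]_\alpha$. The integral is continuous along sequences such that $f^n\to f$ in $\mathbf{L}^1$ and $g^n\to g$ uniformly, with $\|f^n\|_\tau$ and $[g^n]_\alpha$ bounded.
\end{lemma}

\begin{proof}
Let $g$ be Lipschitz and let $S_j$ be the convolution in $x$ with $\omega_{2^{-j}}$. Then
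\[
\iint fg'=\iint S_0f\;S_0g'+\sum_{j\ge0}\iint(S_{j+1}-S_j)f\;(S_{j+1}+S_j)g' .
\]
Since $\|(S_{j+1}-S_j)f\|_{\mathbf{L}^1}\le C2^{-j\tau}\|f\|_\tau$ and $\|S_jg'\|_{\mathbf{L}^\infty}\le C2^{j(1-\alpha)}[g]_\alpha$, the estimate follows. By interpolation, the sequences in~\eqref{eq:young} and in the statement converge in $\|\cdot\|_{\tau'}$ and $[\cdot]_{\alpha'}$ for all $\tau'<\tau$ and $\alpha'<\alpha$. Choosing $\tau'+\alpha'>1$ proves the remaining claims.
\end{proof}

Let $\zeta$ be Lipschitz and let $\Lambda=\Lambda(t,x)\ge0$ be bounded on each strip. We call a bounded map $U$ a \emph{damped solution} if, for all smooth convex $\psi$, it satisfies~\eqref{eq:ent} for $\eta_\psi$ with $-a\Lambda\rho\,\partial_\rho\eta_\psi$ added to the right hand side. The term $\Lambda$ removes fluid. It is only needed to construct solutions; bounded entropy solutions correspond to $\Lambda=0$.

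The defect in this inequality vanishes for affine $\psi$ and has a sign for convex $\psi$. Hence, as in~\cite{LPT}, there is a measure $\mu\ge0$ on $\left]0,T\right[\times\R^2$, compactly supported in $\xi$, such that
\begin{gather}
\partial_t(a\chi_U)+\partial_x\left(a\,(\theta\xi+(1-\theta)v)\,\chi_U\right)=\mathcal S,\label{eq:kin}\\
\mathcal S(\Psi)=\iint\left(G_\Psi\,a'-a\,\eta_{\partial_\xi\Psi}\,b'-a\Lambda\rho\,\partial_\rho\eta_\Psi\right)\dd x\dd t-\int\partial_\xi^2\Psi\dd\mu .\label{eq:S}
\end{gather}
Here $\Psi=\Psi(t,x,\xi)$, and $\eta_\Psi$ means $\eta_{\Psi(t,x,\cdot)}(U(t,x))$; similarly for $F_\Psi$ and $G_\Psi$. Set $\bar b=b+M+1\ge1$. Testing with $\xi^2/2+\bar b(x)$ gives a balance that contains no derivative of $\zeta$:
\begin{equation}\label{eq:en}
\partial_t\left(a(\eta_*+\bar b\rho)\right)+\partial_x\left(a(F_*+\bar bq)\right)=-\mu_*-a\Lambda\rho\,(\partial_\rho\eta_*+\bar b),
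\end{equation}
where $\mu_*$ is the projection of $\mu$ on $(t,x)$. As $U$ is bounded, the flux in~\eqref{eq:en} is dominated by a multiple of the density. If the datum has finite mass and energy, we integrate over large trapezoids and find that $\int a(\eta_*+\bar b\rho)\dd x$ does not exceed its initial value, and that
\begin{equation}\label{eq:E}
\operatorname*{ess\,sup}_t\int\rho m^2\dd x+\int\dd\mu+\iint\Lambda\rho m^2\dd x\dd t\le\O .
\end{equation}

From now on a tilde denotes evaluation at a second point $\tilde x$, or at a second state $\tilde U$. For $h\in\left]0,1\right]$ define
\[
w(x)=e^{-|x|},\qquad
\av{f}=\frac1{2h}\iiint_{|x-\tilde x|<h}w\,\tilde w\,f\dd x\dd\tilde x\dd t,\qquad
\kappa(x)=\frac12\Big(\operatorname{sgn}x-\frac xh\Big)\mathbf 1_{|x|<h}.
\]
We have $|\kappa|\le1/2$ and $\|\kappa(\cdot+\ell)-\kappa\|_{\mathbf{L}^1}\le2\min\{|\ell|,h\}$. By H\"older's inequality,
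\begin{equation}\label{eq:kappa}
\|\kappa*f\|_{\mathbf{L}^\infty}+h^\tau[\kappa*f]_\tau\le\O\,h^{1-1/n}\|f\|_{\mathbf{L}^n}\qquad\mbox{for }0<\tau\le1-1/n .
\end{equation}
Given a smooth odd function $\Gamma$, set
\begin{align}
D(U,\tilde U)&=\iint\Gamma(\xi-\tilde\xi)\left(\theta(\xi-\tilde\xi)+(1-\theta)(v-\tilde v)\right)\chi_U(\xi)\,\chi_{\tilde U}(\tilde\xi)\dd\xi\dd\tilde\xi,\label{eq:D}\\
\Psi(t,x,\xi)&=\frac1{w(x)}\int\kappa(x-\tilde x)\,\tilde w\,\tilde a\;(\Gamma*\chi_{U(t,\tilde x)})(\xi)\dd\tilde x .\label{eq:Psi}
\end{align}

\begin{lemma}\label{lem:int}
For a damped solution, the quantity $\mathcal J=\iint w^2a^2D(U,U)\dd x\dd t-\av{a\,\tilde a\,D(U,\tilde U)}$ satisfies
\begin{equation}\label{eq:J}
\mathcal J=\Big[\int w^2a\,\eta_\Psi\dd x\Big]_{t=0}^{t=T}-2\iint w\,w'a\,F_\Psi\dd x\dd t-2\,\mathcal S(w^2\Psi).
\end{equation}
The right hand side is a limit of such expressions, in which the boundary terms are averaged in time and $\Psi$ is replaced by averages of its time slices with total weight at most one.
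\end{lemma}

All bounds on $\Psi$ used below are seminorm bounds uniform in $t$. These averages inherit them, so we will not mention the averaging again.

\begin{proof}
Mollify~\eqref{eq:kin} in time at scale $\eps$, work on $[\eps,T-\eps]$, and form $\Psi$ with the mollified $\chi_U$. The function $w^2\Psi$ is Lipschitz in $(t,x)$, so it is an admissible test function. The functional
\[
I(t)=\int w^2a\,\eta_\Psi\dd x=\iiiint\kappa(x-\tilde x)\,\Gamma(\xi-\tilde\xi)\,(wa\chi_U)(x,\xi)\,(wa\chi_U)(\tilde x,\tilde\xi)
\]
is a quadratic form with symmetric kernel, since $\kappa$ and $\Gamma$ are odd. Thus $I'/2$ is obtained by testing~\eqref{eq:kin} with $w^2\Psi$ at fixed time. The flux is paired with
\[
\partial_x(w^2\Psi)=w\,w'\,\Psi+w\;\kappa'*\left(wa\;\Gamma*\chi_U\right),\qquad\kappa'=\delta_0-\tfrac1{2h}\mathbf 1_{|x|<h}.
\]
As $\eps\to0$, the contribution of the last summand converges to its unmollified value. Since $\kappa'$ is even, exchanging $(x,\xi)$ with $(\tilde x,\tilde\xi)$ shows that this value is $\mathcal J/2$. In the other terms, move the mollifier from the equation to $\Psi$.
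\end{proof}

\subsection{A Coercive Kernel}

Let $\nu=\lambda+1/2>0$ and $j(k)=c^\nu J_\nu(kc)$, where $J_\nu$ is the Bessel function. Poisson's integral gives, for a constant $A_\nu>0$ and for $k>0$,
\begin{equation}\label{eq:four}
\int e^{ik\xi}\chi_U(\xi)\dd\xi=A_\nu\,e^{ikv}\,k^{-\nu}j(k),\qquad|j(k)|\le\O\,c^\lambda k^{-1/2}.
\end{equation}
For $r\in\left]0,1\right]$ define
\[
\Gamma_r(\xi)=A_\nu^{-2}\int_0^\infty\hat\omega(rk)\,k^{2\lambda+1}\sin(k\xi)\dd k ,
\]
and call $D_r$ the corresponding function~\eqref{eq:D}. We measure the distance between two states by
\[
d=(\rho+\tilde\rho)\,\delta,\qquad\delta=\min\Big\{1,\frac{|v-\tilde v|+|c-\tilde c|}{c+\tilde c}\Big\},
\]
with $d=0$ if both are vacuum.

\begin{lemma}\label{lem:coer}
We have $D_r(U,U)=\theta\rho+\O\,r\,c^{2\lambda}$. There exist $C,\delta_\gamma>0$, depending only on $\gamma$, such that
\begin{equation}\label{eq:coer}
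D_r(U,U)+D_r(\tilde U,\tilde U)-2D_r(U,\tilde U)\ge C^{-1}d-C\,r\,(c^{2\lambda}+\tilde c^{2\lambda})
\end{equation}
for all states if $5/3\le\gamma\le3$, and for all $\gamma>1$ if $|v-\tilde v|+r\le2\delta_\gamma\min\{c,\tilde c\}$.
\end{lemma}

\begin{proof}
If one state is vacuum, \eqref{eq:coer} follows from the first claim. So fix $c,\tilde c>0$ and regard all quantities as functions of $y=v-\tilde v$.

\smallskip\noindent\textbf{Step 1: Reduction to $r=0$.} Define
\[
N(y)=\int_0^\infty j\,\tilde\jmath\,\cos(ky)\frac{\mathrm{d}k}k,\qquad H(y)=\theta(\rho+\tilde\rho)-2N(y),\qquad\Delta(y)=H(y)-(1-\theta)\,y\,H'(y).
\]
These functions are even, and $N'\in\mathbf{L}^2$ because $j\tilde\jmath\in\mathbf{L}^2$. By~\eqref{eq:four},
\begin{equation}\label{eq:Q}
\iint\Gamma_r(\xi-\tilde\xi)\chi_U\chi_{\tilde U}\dd\xi\dd\tilde\xi=\int_0^\infty\hat\omega(rk)\,j\,\tilde\jmath\,\sin(ky)\dd k=-(\omega_r*N')(y).
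\end{equation}
An integration by parts, with $\theta(2\lambda+1)=1$, gives
\[
\theta\,\xi\,\Gamma_r(\xi)=A_\nu^{-2}\int_0^\infty\left(\hat\omega(rk)+\theta\,rk\,\hat\omega'(rk)\right)k^{2\lambda}\cos(k\xi)\dd k .
\]
Let $R_r=r\int_0^\infty\hat\omega'(rk)\,j\,\tilde\jmath\,\cos(ky)\dd k$. By~\eqref{eq:four} and $\hat\omega'(0)=0$, we have $R_r=\O\,r\,(c\tilde c)^\lambda$. Since $y\,(\omega_r*N')=\omega_r*(yN')-R_r$, we obtain
\begin{equation}\label{eq:Dr}
D_r=\omega_r*N+\theta R_r-(1-\theta)\,y\,(\omega_r*N')=\omega_r*\left(N-(1-\theta)yN'\right)+R_r .
\end{equation}

We now use two classical integrals~\cite[\S\S~13.42, 13.46]{Watson}. For $c\ge\tilde c$,
\begin{gather*}
\int_0^\infty J_\nu(ck)J_\nu(\tilde ck)\frac{\mathrm{d}k}k=\frac1{2\nu}\Big(\frac{\tilde c}c\Big)^\nu,\\
\int_0^\infty J_\nu(ck)J_\nu(\tilde ck)\sin(yk)\dd k=
\begin{cases}0&0<y<c-\tilde c,\\[2pt]
\dfrac1{2\sqrt{c\tilde c}}\,P_{\lambda}\Big(\dfrac{c^2+\tilde c^2-y^2}{2c\tilde c}\Big)&c-\tilde c<y<c+\tilde c,\end{cases}
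\end{gather*}
where $P_\lambda(z)={}_2F_1(-\lambda,\lambda+1;1;(1-z)/2)$ is the Legendre function. With $y_-=|c-\tilde c|$ and $y_+=c+\tilde c$, they show that $N(0)=\theta\min\{\rho,\tilde\rho\}$ and
\begin{equation}\label{eq:H}
H=\theta\,|\rho-\tilde\rho|\ \mbox{ on }[0,y_-],\qquad H'=(c\tilde c)^\lambda P_\lambda\Big(1-\frac{y^2-y_-^2}{2c\tilde c}\Big)\ \mbox{ on }\left]y_-,y_+\right[.
\end{equation}
By~\eqref{eq:four}, $|\omega_r*N-N|\le\O\,(c\tilde c)^\lambda\int_0^\infty|\hat\omega(rk)-1|\,k^{-2}\dd k=\O\,r\,(c\tilde c)^\lambda$. The first equality in~\eqref{eq:Dr}, at $U=\tilde U$, then gives the first claim. The second equality shows that the left hand side of~\eqref{eq:coer} equals $\omega_r*\Delta+\O\,r\,(c^{2\lambda}+\tilde c^{2\lambda})$. Since $d$ is Lipschitz in $y$ with constant at most $c^{2\lambda}+\tilde c^{2\lambda}$, it remains to prove that $\Delta\ge C^{-1}d$ for a.e.~$y>0$ in the relevant range.

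\smallskip\noindent\textbf{Step 2: The Case $5/3\le\gamma\le3$.} Now $0\le\lambda\le1$ and $\theta\le1$. Away from the origin, the cosine transform of $k^{2\lambda}$ is a positive multiple of $-\sin(\pi\lambda)\,|\xi|^{-2\lambda-1}$. For $y>y_+$ the supports of $\chi_U$ and $\chi_{\tilde U}$ are disjoint, so $N$ is a non positive multiple of $\iint(\xi-\tilde\xi)^{-2\lambda-1}\chi_U\chi_{\tilde U}$. Therefore $H'\le0$ and $\Delta\ge H\ge\theta(\rho+\tilde\rho)$ there.

Let $\bar H$ equal $H$ on $[y_-,y_+]$, and extend it to $[0,y_-]$ as an affine function with slope $(c\tilde c)^\lambda$. In the hypergeometric series for $P_\lambda$, all coefficients after the first are non positive. Hence $P_\lambda$ is non decreasing on $\left]-1,1\right]$, with $P_\lambda(1)=1$, and $\bar H$ is concave by~\eqref{eq:H}. For $z$ between $\tilde c$ and $c$ we have $z^{2\lambda}+(y_+-z)^{2\lambda}\ge2(z(y_+-z))^\lambda\ge2(c\tilde c)^\lambda$, so that
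\[
\bar H(0)=\Big|\int_{\tilde c}^cz^{2\lambda}\dd z\Big|-y_-(c\tilde c)^\lambda\ge0 .
\]
Concavity now gives $y\bar H'\le\bar H$ and $\bar H(y)\ge(y/y_+)H(y_+)\ge\theta(\rho+\tilde\rho)\,y/y_+$. Thus $\Delta\ge\theta\bar H(y)$ on $\left]y_-,y_+\right[$, while $\Delta=\bar H(y_-)$ on $\left]0,y_-\right[$. In all cases $\Delta\ge\theta^2d/2$.

\smallskip\noindent\textbf{Step 3: Arbitrary $\gamma$.} Only $y\le2\delta_\gamma\min\{c,\tilde c\}$ matters. If $y<y_-$, then $\Delta=\theta|\rho-\tilde\rho|\ge C^{-1}d$. If $y>y_-$, then $\tilde c/c=1+\O\delta_\gamma$, and~\eqref{eq:H} shows that both $H$ and $yH'$ equal $y\,c^{2\lambda}(1+\O\delta_\gamma)$. Hence $\Delta=y\,c^{2\lambda}(\theta+\O\delta_\gamma)\ge C^{-1}d$ if $\delta_\gamma$ is small.
\end{proof}

Take $\Gamma=\Gamma_r$ in Lemma~\ref{lem:int}. For $|x-\tilde x|<h$ we have $w^2a^2=wa\,\tilde w\tilde a\,(1+\O h^\alpha)$. Hence $2\mathcal J$ differs by $\O h^\alpha$ from the average $\av{\cdot}$ of $a\tilde a$ times the left hand side of~\eqref{eq:coer}. In both settings of Theorem~\ref{thm:st} we have $\av{\rho+c^{2\lambda}}=\O$. So, whenever~\eqref{eq:coer} applies,
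\begin{equation}\label{eq:main}
\av{d}\le\O\left(|\mathcal J|+r+h^\alpha\right).
\end{equation}

\subsection{Data with Finite Energy}

Case {\bf(A)} of Theorem~\ref{thm:st} is the case $\Lambda^n=0$ of the next result.

\begin{proposition}\label{prop:A}
Assume~\eqref{eq:exp}. Let $\zeta^n$ be an approximating sequence for $\zeta$ and let $U^n$ be damped solutions on $\zeta^n$, with $\Lambda^n=0$ where $m(U^n)\le n$. Suppose that $U_o^n\to U_o$ in $\Lloc$, with uniformly bounded masses and energies. Then a subsequence of $U^n$ converges in $\Lloc$ to an entropy solution on $\zeta$ with datum $U_o$.
\end{proposition}

\begin{proof}
We omit the index $n$ until the last step. Fix $\eps\in\left]0,1/\gamma\right[$ so small that
\[
\tau=s\Big(\frac1{2\gamma}-\frac\eps2\Big)>1-\alpha\qquad\mbox{and}\qquad\tau'=s\Big(1-\frac\eps2\Big)>1-\beta ,
\]
and set
\[
X=\sup_{0<h\le1}h^{-s}\av{d},\qquad Y=\iint w^2\rho^{\gamma+1}\dd x\dd t,\qquad Z=1+X+Y .
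\]
Let $\mathcal N_\eps(\Psi)$ be the least $A$ such that, for all $t,x,\xi$ and for $i=0,1$,
\[
|\partial_\xi^i\Psi(t,x,\xi)|+[\partial_\xi^i\Psi(t,\cdot,\xi)]_s\le A\,(1+|\xi|)^{1+\eps-i},\qquad|\partial_\xi^2\Psi(t,x,\xi)|\le A .
\]
Define $\mathcal N_0\ge\mathcal N_\eps$ in the same way, with $0$ in place of $\eps$.

\smallskip\noindent\textbf{Step 1: The Source is Sublinear in $Z$.} Let $\mathcal N_\eps(\Psi)\le1$ and $\psi=\Psi(t,x,\cdot)$. By~\eqref{eq:G}, $|\eta_{\psi'}|\le\O\rho m^\eps$ and $|G_\psi|\le\O\rho\,c\,m^{1+\eps}$. Moreover,
\begin{equation}\label{eq:incr}
\begin{aligned}
|\eta_{\psi'}(U)-\eta_{\psi'}(\tilde U)|&\le\O\,\delta\,(\rho m^\eps+\tilde\rho\tilde m^\eps),\\
|G_\psi(U)-G_\psi(\tilde U)|&\le\O\,\delta\,(\rho\,c\,m^{1+\eps}+\tilde\rho\,\tilde c\,\tilde m^{1+\eps}).
\end{aligned}
\end{equation}
This is clear if $\delta\ge1/4$. Otherwise $\tilde c,\tilde\rho,\tilde m$ are comparable to $c,\rho,m$, and $|v-\tilde v|\le\O\,\delta c$. Also $\|\chi_U-\chi_{\tilde U}\|_{\mathbf{L}^1}\le\O\,\delta\rho$, because $\chi_1$ has bounded variation and compact support. Inserting these bounds in~\eqref{eq:G} gives~\eqref{eq:incr}.

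Note that $\rho c^{2\lambda+3}=\rho^{\gamma+1}$ and $\frac1{2\lambda+3}=\frac12-\frac1{2\gamma}$. Since $\delta\le1$, H\"older's inequality and~\eqref{eq:E} yield
\begin{align*}
\av{\delta\rho\,c\,m^{1+\eps}}&\le\av{\delta\rho}^{\tau/s}\,\av{\rho m^2}^{(1+\eps)/2}\,\av{\rho^{\gamma+1}}^{1/(2\lambda+3)}\le\O\,h^\tau Z^{1/2},\\
\av{\delta\rho\,m^\eps}&\le\av{\delta\rho}^{1-\eps/2}\,\av{\rho m^2}^{\eps/2}\le\O\,h^{\tau'}Z^{1-\eps/2}.
\end{align*}
The same bounds hold without the factor $\delta$ on the left and the power of $h$ on the right. The explicit dependence on $x$, through $\Psi$, $w$ and $a$, contributes a factor $h^s$ in place of $\delta$. Therefore
\begin{equation}\label{eq:besov}
\|w^2G_\Psi\|_\tau+\|w^2a\,\eta_{\partial_\xi\Psi}\|_{\tau'}\le\O\,Z^{1-\eps/2}\,\mathcal N_\eps(\Psi).
\end{equation}
We estimate the first two terms in~\eqref{eq:S} by Lemma~\ref{lem:young} and the other two by~\eqref{eq:E}:
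\begin{equation}\label{eq:source}
|\mathcal S(w^2\Psi)|\le\O\,Z^{1-\eps/2}\,\mathcal N_\eps(\Psi).
\end{equation}
Finally, $|\eta_\Psi|+|F_\Psi|\le\O\,\rho m^2\,\mathcal N_0(\Psi)$. For $\Psi$ as in~\eqref{eq:Psi}, Lemma~\ref{lem:int} thus gives
\begin{equation}\label{eq:Jb}
|\mathcal J|\le\O\,Z^{1-\eps/2}\,\mathcal N_0(\Psi).
\end{equation}

\noindent\textbf{Step 2: Estimate of $Y$.} This step adapts an argument from~\cite{LW}. Take $\Gamma(\xi)=\xi$ and $h=1$. Then
\[
D(U,\tilde U)=\rho\tilde\rho(v-\tilde v)^2+p\tilde\rho+\tilde p\rho,\qquad\Gamma*\chi_{\tilde U}=\tilde\rho\,\xi-\tilde q .
\]
By~\eqref{eq:E}, $\langle D(U,\tilde U)\rangle_1=\O$, and $\rho(t),q(t)$ are bounded in $\mathbf{L}^n$ for $n=2\gamma/(\gamma+1)$. Since $1-1/n=1/(2\lambda+3)>s$, estimate~\eqref{eq:kappa}, applied near each point $x$, gives $\mathcal N_0(\Psi)=\O$. As $D(U,U)=2\rho p$, we deduce from~\eqref{eq:Jb} that $Y\le\O\,Z^{1-\eps/2}$.

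\smallskip\noindent\textbf{Step 3: Estimate of $X$.} Take $\Gamma=\Gamma_r$ with $r=h^s$. We have $\Gamma_r(\xi)=r^{-2\lambda-2}\Gamma_1(\xi/r)$, and $\Gamma_1$ is the convolution of $\omega$ with an odd homogeneous distribution of degree $-2\lambda-2$. Hence $\Gamma_1$ and its derivatives decay at least like $|\xi|^{-2\lambda-2}$ and have integral zero. Since $0\le\lambda\le1$, also $|\chi_U(\xi)-\chi_U(\xi')|\le\O\,c^\lambda|\xi-\xi'|^\lambda$. It follows that
\[
|\partial_\xi^i(\Gamma_r*\chi_U)|\le\O\,r^{-\lambda-1-i}\,c^\lambda,\qquad i=0,1,2 .
\]
By~\eqref{eq:E}, $c^\lambda(t)$ is bounded in $\mathbf{L}^n$ for $n=(2\lambda+3)/\lambda\le\infty$. The definition of $s$ says that $h^{1-1/n}=r^{\lambda+4}$. So~\eqref{eq:kappa} gives
\[
|\partial_\xi^i\Psi|\le\O\,r^{3-i},\qquad[\partial_\xi^i\Psi(t,\cdot,\xi)]_s\le\O\,r^{2-i},
\]
whence $\mathcal N_0(\Psi)\le\O\,r$. Since $\alpha>s$, \eqref{eq:main} and~\eqref{eq:Jb} yield $X\le\O\,Z^{1-\eps/2}$.

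The quantity $Z$ is finite. Indeed $U$ is bounded and $\zeta$ is Lipschitz, so $Y<\infty$, and~\eqref{eq:S} directly gives $|\mathcal J|\le C\,\mathcal N_0(\Psi)$ with $C$ depending on $U$ and $\zeta$. The argument just given then shows that $X<\infty$. From $Z\le\O\,Z^{1-\eps/2}$ we conclude that
\begin{equation}\label{eq:Z}
Z\le\O .
\end{equation}

\noindent\textbf{Step 4: Large Velocities.} We use odd functions $\psi$, as in~\cite{LPT}. Let $\psi_1$ be smooth and odd, with $0\le\psi_1'\le1$, $\psi_1'=0$ on $[-1,1]$ and $\psi_1'=1$ outside $[-2,2]$. For $L\ge1$ put $\psi(\xi)=L\,\psi_1(\xi/L)$. Then
\[
F_\psi=\rho\int_0^1\Big(v\big(\psi(cz+v)-\psi(cz-v)\big)+\theta cz\big(\psi(v+cz)-\psi(v-cz)\big)\Big)\chi_1(z)\dd z .
\]
Hence $0\le F_\psi\le\O\rho m^2$, and $F_\psi\ge\rho v^2/2$ where $|v|\ge4L$. Given $x_o,\sigma>0$, choose a compactly supported Lipschitz function $g$ with $g'=1$ on $[-x_o,x_o]$ and $g'\ge-\sigma$ everywhere. We have $\mathcal N_\eps(w^{-2}g\psi)\le C_gL^{-\eps}$ and $|\eta_\psi|\le\rho m^2/L$. Test~\eqref{eq:kin} with $g(x)\psi(\xi)$ and use~\eqref{eq:E}, \eqref{eq:source} and~\eqref{eq:Z}:
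\[
\int_0^T\!\!\int_{-x_o}^{x_o}\rho v^2\,\mathbf 1_{|v|\ge4L}\dd x\dd t\le\O\left(\sigma+C_gL^{-\eps}\right).
\]
As $\sigma$ is arbitrary, the left hand side tends to $0$ as $L\to\infty$, uniformly along the sequence. Together with the bound on $Y$, this shows that $\rho m^2\,\mathbf 1_{m\ge L}\to0$ in $\Lloc$, uniformly along the sequence.

\smallskip\noindent\textbf{Step 5: The Limit.} As in~\eqref{eq:incr}, $|U-\tilde U|\le\O\,\delta\,(\rho m+\tilde\rho\tilde m)$. By~\eqref{eq:E} and~\eqref{eq:Z}, it follows that $\av{|U^n-\tilde U^n|}\le\O\,h^{s/2}$. So the mollifications in $x$ of $a^nU^n$ are close to $a^nU^n$ in $\Lloc$, uniformly in $n$. By~\eqref{eq:kin} and~\eqref{eq:source}, with $\Psi$ affine in $\xi$, each of these mollifications is bounded in $\mathbf{BV}_{\mathbf{loc}}$ with respect to $(t,x)$, uniformly in $n$. Hence a subsequence of $U^n$ converges to some $U$ in $\Lloc$ and a.e. A diagonal argument removes the dependence on $T$. By Fatou's lemma, $q=0$ a.e.~on $\{\rho=0\}$.

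Let $\Phi(\rho,v)$ be continuous, with $|\Phi|\le C\rho m^2$. If $\Phi$ vanishes for large $m$, then $\Phi(U^n)\to\Phi(U)$ a.e.~and boundedly. By Step~4, $\Phi(U^n)\to\Phi(U)$ in $\Lloc$ without this restriction. This applies to $\eta_\psi$, $F_\psi$, $G_\psi$ and $\eta_{\psi'}$, for $\psi$ as in Definition~\ref{def:sol}. The bounds~\eqref{eq:besov}, with $\Psi=w^{-2}\varphi\,\psi$, pass to the limit and give the first requirement of that definition. By Lemma~\ref{lem:young}, both products in~\eqref{eq:weak} converge. Since $|\eta_\psi|+|\rho\,\partial_\rho\eta_\psi|\le C\rho m$, the initial terms converge thanks to the bound on the initial energies. For the same reason, the damping term is at most $C\iint\Lambda^n\rho^nm^n\le C\,\O/n$. Thus $U$ satisfies~\eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We use two facts about the system with constant geometry, from~\cite{DiP,LPS,LPT}. A datum with $m\le R$ gives rise to a global solution with $m\le R$, which satisfies~\eqref{eq:weak} for all $\eta_\psi$ with $\psi$ convex. A sequence with $m$ uniformly bounded has an a.e.~convergent subsequence, provided $\partial_t\eta_\psi+\partial_xF_\psi$ is precompact in $\mathbf{H}^{-1}_{\mathbf{loc}}$ for each smooth $\psi$.

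\smallskip\noindent\textbf{Step 1: Construction of Damped Solutions.} Let $\zeta$ be Lipschitz and let $m(U_o)\le n$. Define
\[
\Lambda(U)=\|a'/a\|_{\mathbf{L}^\infty}\,|v|\,\min\{1,(m-n)_+\}.
\]
We construct $U^\sigma$ by splitting, with time step $\sigma$. On each interval $\left]i\sigma,(i+1)\sigma\right[$ we solve the system with constant geometry. At the end of the interval we apply to the weak trace, for each $x$, the flow at time $\sigma$ of
\[
\dot\rho=-(v\,a'/a+\Lambda)\,\rho,\qquad\dot v=-b' .
\]
Along this flow $\dot\rho\le0$ whenever $m\ge n+1$. Hence $m(U^\sigma(t))\le n+1+t\,\|b'\|_{\mathbf{L}^\infty}$. For convex $\psi$,
\begin{equation}\label{eq:split}
\partial_t\eta_\psi(U^\sigma)+\partial_xF_\psi(U^\sigma)\le\sum_{i\ge1}\left(\sigma\,S_\psi(x,U^\sigma(i\sigma-))+O(\sigma^2)\right)\delta_{t=i\sigma},
\end{equation}
where $S_\psi=-(v\,a'/a+\Lambda)\rho\,\partial_\rho\eta_\psi-b'\eta_{\psi'}$. The left hand side is thus locally bounded in the space of measures, and it is bounded in $\mathbf{W}^{-1,\infty}$. By Murat's lemma~\cite{Murat} it is precompact in $\mathbf{H}^{-1}_{\mathbf{loc}}$. Every smooth $\psi$ is locally a difference of convex ones, so $U^\sigma\to U$ a.e.~along a sequence $\sigma\to0$.

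To treat the right hand side of~\eqref{eq:split}, fix a test function $g=g(x)\ge0$ and let $t_\sigma=\sigma\lceil t/\sigma\rceil$. For affine $\psi$, \eqref{eq:split} shows that $U^\sigma(t_\sigma-)\rightharpoonup U(t)$. For the energy, \eqref{eq:split} and weak lower semicontinuity give, for a.e.~$t'<t$,
\[
\limsup_{\sigma\to0}\int g\,\eta_*(U^\sigma(t_\sigma-))\dd x\le\int g\,\eta_*(U(t'))\dd x+C\,(t-t').
\]
If $t$ is a Lebesgue point of the last integral, we may let $t'\to t$. The strict convexity of $\eta_*$ then implies $U^\sigma(t_\sigma-)\to U(t)$ in $\Lloc$ for a.e.~$t$. Therefore the sum in~\eqref{eq:split} converges to $S_\psi(x,U)$. Multiplying the limit inequality by $a$ shows that $U$ is a damped solution.

\smallskip\noindent\textbf{Step 2: Conclusion.} Let now $\zeta$ and $U_o$ be as in the theorem, and let $\zeta^n$ be any approximating sequence. Let $U_o^n$ equal $U_o$ where $m(U_o)\le n$, and vacuum elsewhere. Step~1 provides damped solutions to which Proposition~\ref{prop:A} applies. The limit conserves mass because $\rho,q\in\mathbf{L}^\infty_t\mathbf{L}^1_x$. The energy inequality follows from~\eqref{eq:en} and Fatou's lemma.
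\end{proof}

\subsection{Flows Away from Vacuum}

\begin{proof}[Proof of Theorem~\ref{thm:st} in case {\bf(B)}]
We omit the index $n$. On $\Omega$, $d$ is comparable to $|U-\tilde U|$. Set $X=\sup_{0<h\le1}h^{-1/3}\av{d}$ and fix $\tau$ with $1-\min\{\alpha,\beta\}<\tau<1/3$.

Since $\eta_*$ is uniformly convex on $\Omega$, the entropies $C\|\eta_\psi\|_{\mathbf{C}^2(\Omega)}\,\eta_*\pm\eta_\psi$ are convex on $\Omega$ for a suitable $C$. Their entropy inequalities give
\[
\Big|\int_\xi\psi''\dd\mu\Big|\le C\,\|\eta_\psi\|_{\mathbf{C}^2(\Omega)}\;\mu_*
\]
as measures in $(t,x)$. By a partition of unity, this extends to functions $\psi$ that depend continuously on $(t,x)$. Testing~\eqref{eq:en} with $w^2$ shows that $\int w^2\dd\mu_*=\O$.

Take $\Gamma=\Gamma_r$ with $r=h^{1/3}$, and let $\psi=\Gamma_r*\chi_{\tilde U}$ with $\tilde U\in\Omega$. Then $\eta_\psi(U)$ is given by~\eqref{eq:Q}. The flux $F_\psi(U)$ is $v\,\eta_\psi(U)$ plus a similar integral, with $J_{\nu+1}(kc)$ in place of $J_\nu(kc)$. Bessel functions and their derivatives decay like $k^{-1/2}$. So, on $\Omega$, the derivatives of order $i\le2$ of $\eta_\psi$ and $F_\psi$ are bounded by
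\[
\O\int_0^\infty|\hat\omega(rk)|\,(1+k)^{i-1}\dd k\le\O\,r^{-\max\{i,1\}}.
\]
Apply~\eqref{eq:kappa} with $n=\infty$ to~\eqref{eq:Psi}. As functions of the state, $\eta_{\Psi(t,x,\cdot)}$ and $F_{\Psi(t,x,\cdot)}$ have $\mathbf{C}^2(\Omega)$ norm at most $\O\,h\,r^{-2}=\O\,r$. They are $1/3$--H\"older continuous in $x$, with values in $\mathbf{C}^1(\Omega)$, with constant $\O\,h^{2/3}r^{-1}=\O\,r$.

For $0<\ell\le1$, the average $\langle d\rangle_\ell$ is bounded both by $\O$ and by $\ell^{1/3}X$, hence by $\O\,\ell^\tau X^{3\tau}$. Recalling that $G=F-q\,\partial_\rho\eta$, we get
\[
\|w^2G_\Psi\|_\tau+\|w^2a\,\eta_{\partial_\xi\Psi}\|_\tau\le\O\,r\,(1+X^{3\tau}).
\]
Lemmas~\ref{lem:young} and~\ref{lem:int} now give $|\mathcal J|\le\O\,r\,(1+X^{3\tau})$. Inequality~\eqref{eq:main} applies as soon as $r\le\delta_\gamma\min_\Omega c$, and larger values of $r$ require no argument. Thus $X\le\O\,(1+X^{3\tau})$. As in Step~3 of the proof of Proposition~\ref{prop:A}, $X$ is finite because the geometry is Lipschitz. Since $3\tau<1$, we conclude that $X\le\O$.

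Therefore $\|\varphi\,\Phi(U^n)\|_{1/3}$ is bounded uniformly in $n$, for every smooth $\Phi$ and every test function $\varphi$. The bound involves no time derivative of $\varphi$, and Lemma~\ref{lem:young} bounds the sources accordingly. Compactness in $\Lloc$ follows as in Step~5 of the same proof. Lemma~\ref{lem:young} then allows us to pass to the limit in~\eqref{eq:weak} for every smooth entropy convex on $\Omega$.
\end{proof}

\subsection{Proof Relative to Section~\ref{sec:app}}\label{sub:cx}

\begin{proof}[Proof of Theorem~\ref{thm:cx}]
Let $B=(v^2+\theta c^2)/2$ and $\bar B=B(\bar U)$. If $U$ and $\zeta$ are Lipschitz, $\rho>0$ and $aq$ is constant, then
\begin{equation}\label{eq:bern}
\partial_x\left(a\,(q^2/\rho+p)\right)-p\,a'+a\rho\,b'=a\rho\,(B+b)' .
\end{equation}
On the line $q=\theta$, the momentum flux $P=\theta^2/\rho+p$ satisfies $P'(1)=0$ and $P''(1)>0$, and $B'=P'/\rho$. For small $\eps>0$ let $\rho_-=1-\eps$, and let $\rho_+=1+\eps+O(\eps^2)$ solve $P(\rho_+)=P(\rho_-)$. The states $U_\pm=(\rho_\pm,\theta)$ form a weak stationary Lax shock with left state $U_-$. Such a shock dissipates every entropy that is convex in a fixed neighborhood of its states~\cite[\S~8.5]{Dafermos}. Furthermore,
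\[
B_--B_+=\int_{\rho_-}^{\rho_+}P'(\rho)\Big(1-\frac1\rho\Big)\dd\rho=\tfrac23P''(1)\,\eps^3+O(\eps^4).
\]
Fix $L>0$, let $\ell=L/n$ and split $[0,L]$ into the cells $I_i=\left]i\ell,(i+1)\ell\right[$. All functions below are extended by constants, continuously, outside $[0,L]$.

\smallskip\noindent\textbf{The Case $a^n\equiv1$.} For large $n$, choose $\eps$ such that $B_--B_+=\ell$. On $I_i$, let $q^n=\theta$, let $\rho^n$ decrease affinely from $\rho_+$ to $\rho_-$, and set $b^n=\bar B-B(U^n)-i\ell$. The choice of $\eps$ makes $b^n$ continuous. By~\eqref{eq:bern}, $U^n$ is a classical solution in each cell, and it has the shock $(U_-,U_+)$ at each interior node. Since $B'(1)=0$, on $[0,L]$ we have
\[
b^n=-x+O(\eps^2),\qquad(b^n)'=O(\eps^2/\ell),\qquad\eps^2=O(\ell^{2/3}).
\]
The first bound controls $[b^n]_{2/3}$ at distances above $\ell$, and the second at distances below $\ell$. The uniform limits are $U=\bar U$ and $b=-x$ on $[0,L]$. By~\eqref{eq:bern}, $\mathcal F=1$ there.

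\smallskip\noindent\textbf{The Case $b^n\equiv0$.} Use $B$ and the Mach number $\mathsf M=v/(\theta c)$ as coordinates. Then
\[
q=B^{\lambda+1}f(\mathsf M),\qquad f(\mathsf M)=C\,\mathsf M\,(\mathsf M^2+2\lambda+1)^{-\lambda-1},\qquad f'(1)=0 .
\]
Choose $\eps$ such that $\log(B_-/B_+)=\ell$. On $I_i$, let $B^n=\bar Be^{-i\ell}$, let $\mathsf M^n$ increase affinely from $\mathsf M(U_+)$ to $\mathsf M(U_-)$, and set $a^n=\theta/q^n$. Again $U^n$ is a classical solution in each cell. The traces at an interior node are the images of $U_-$ and $U_+$ under a common dilation of $(c,v)$, which is a symmetry of the equations. They therefore form an admissible stationary shock. In particular, $q^n$ and $a^n$ are continuous. On $[0,L]$,
\[
\log a^n=(\lambda+1)\,x+O(\eps^2),\qquad(\log a^n)'=O(\eps^2/\ell),
\]
so $[a^n]_{2/3}$ is bounded as before. The uniform limit has $a=e^{(\lambda+1)x}$, $\mathsf M=1$ and $B=\bar Be^{-x}$ on $[0,L]$. If $L$ is small, its values lie in the interior of $\Omega$, and so do those of $U^n$ for large $n$. By~\eqref{eq:bern}, $\mathcal F=a\rho B>0$ on $\left]0,L\right[$.
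\end{proof}

\end{document}
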